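\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Stability of Toda flows]{Toda flows, stability, and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under any flow from the Toda hierarchy, the uniform distance between two bounded solutions grows at most by a factor $Ct\log^2t$. Nothing beyond boundedness is assumed, and the estimate is sharp up to the logarithms. We then show that this behavior singles out the Toda lattice: every other nonlinear chain with a smooth nearest neighbor interaction has periodic solutions whose perturbations grow exponentially.
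\end{abstract}
\maketitle

\section{Introduction}
This paper has two parts. In the first, we determine, up to logarithms, how fast a Toda flow can amplify an error in arbitrary bounded initial data. In the second, we prove a converse, which characterizes the Toda lattice among anharmonic chains in purely dynamical terms.

An integrable system should not depend sensitively on its initial condition. In finite dimensions, near a regular invariant torus, action-angle variables show that nearby orbits drift apart at most linearly. For an infinite lattice with general bounded data this explanation is not available: the Lax operator can have any spectral type, and there are no scattering data or invariant tori to work with. Remling \cite{Rem} emphasized that one structure does survive in this generality, namely a cocycle of entire matrix functions that updates the $m$ functions. We will see that this is enough. The Lipschitz constant of a Toda flow grows essentially like the \textit{logarithm} of the general bound on its cocycle, that is, almost linearly in time (Theorems \ref{T1}, \ref{T2}). No other nonlinear chain has even subexponential bounds (Theorem \ref{T3}).

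For general bounded data, the earlier estimates we know of are exponential in time. They come from Gronwall's inequality, as in \cite[Section 12.2]{Teschl} and \cite[Theorem 2.1]{Rem}. The closest result is due to Islambekov, Sims, and Teschl \cite{IST}. It confines a perturbation to a cone, for all flows of the hierarchy, but allows exponential growth inside the cone. Much more is known in special situations, such as solitons \cite{MP}, reflectionless almost periodic data \cite{BDLV}, and random data with localized eigenfunctions \cite{Agg,AN}. The periodic lattice has action-angle variables, but their analytic properties deteriorate as the period grows \cite{BM}. Our estimate uses no spectral information and is uniform in the size of the system.

The results are stated and discussed in Section 2. Sections 3--5 prove the stability theorem, and Section 6, which can be read separately, deals with the other chains.

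\section{Toda flows, perturbations, and anharmonic chains}
We use the notation of \cite{Rem}. A \textit{Jacobi matrix} acts on $\ell^2(\Z)$ by
\[
(Ju)_n=a_nu_{n+1}+a_{n-1}u_{n-1}+b_nu_n ,
\]
with bounded sequences $a_n>0$, $b_n\in\R$, and $\mathcal J_R$ is the set of those with $\|J\|\le R$. Each real polynomial $p$ gives a \textit{Toda flow}
\begin{equation}\label{lax}
\dot J=[p(J)_a,J] .
\end{equation}
Here $X_a$ is the strictly upper triangular part of $X$ minus its strictly lower triangular part. The flow is global and preserves $\|J\|$ \cite[Theorem 12.6]{Teschl}. We write $p\cdot J$ for the solution at time one, so the solution at time $t$ is $tp\cdot J$. The choice $p(x)=x$ gives the Toda lattice
\begin{equation}\label{toda}
\dot a_n=a_n(b_{n+1}-b_n),\qquad \dot b_n=2(a_n^2-a_{n-1}^2).
\end{equation}

If $J_N\to J$ coefficientwise in $\mathcal J_R$, then $p\cdot J_N\to p\cdot J$ coefficientwise. This is \cite[Theorem 2.1]{Rem}. Its proof is a Gronwall estimate in a weighted $\ell^1$ norm, and it applies unchanged when some $a_n$ vanish. In that case the matrix is a direct sum, and the summands evolve separately.

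We measure perturbations uniformly over the lattice, by
\[
\varrho(J,J')=\sup_n\left(|\log a_n-\log a_n'|+|b_n-b_n'|\right)\in[0,\infty].
\]

\begin{Theorem}\label{T1}
For every $R>0$ there is a constant $C$ such that
\[
\varrho(p\cdot J,p\cdot J')\le C L\log^2L\;\varrho(J,J'),\qquad L=2+\max_{|z|\le 15R}|p(z)|,
\]
for all real polynomials $p$ and all $J,J'\in\mathcal J_R$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $p$ be non-constant, and let $\operatorname{Lip}(t)$ be the Lipschitz constant of $J\mapsto tp\cdot J$ on $(\mathcal J_R,\varrho)$. Then there are $c,C>0$ such that for all large $t$,
\[
ct\le \operatorname{Lip}(t)\le Ct\log^2t .
\]
\end{Theorem}

We make a few comments on these statements.

(1) Up to constant factors, $\log a_n$ and $b_n$ are the spacings and the velocities of the particles, so $\varrho$ is the natural mechanical distance. It dominates the operator norm on $\mathcal J_R$, and the two are equivalent on sets where $a_n\ge\delta>0$. No such lower bound is needed in Theorem \ref{T1}.

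(2) The constant in Theorem \ref{T1} does not depend on the degree of $p$. The same estimate holds for finite Jacobi matrices, independently of their size.

(3) Suppose that $(\log a_n,b_n)=f(\theta+n\omega)$ with a Lipschitz function $f$ on a torus. The flows commute with the shift, so the solution has the same form at time $t$, with a function $f_t$. Comparing two values of $\theta$ shows that $f_t$ has Lipschitz constant $O(t\log^2t)$, whatever the frequency vector and the size of $f$.

(4) We do not know whether the logarithms can be removed.

Theorem \ref{T1} also controls non-integrable perturbations.

\begin{Corollary}\label{C1}
Let $J(t)$ solve \eqref{toda}, with arbitrary continuous forces $F_n(t)$, $|F_n(t)|\le\epsilon$, added to the equations for $b_n$. Assume that $J(0)\in\mathcal J_R$ and that $\|J(t)\|$ is locally bounded. Then the solution $J_0(t)$ of \eqref{toda} with the same initial value satisfies
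\[
\varrho(J(t),J_0(t))\le C(R)\,\epsilon\,(2+t)^2\log^2(2+t),\qquad 0\le t\le 1/\epsilon .
\]
\end{Corollary}
\begin{proof}
Denote the flow \eqref{toda} by $\Phi_t$. The coefficients $b_n$ of $J(s+h)$ and $\Phi_hJ(s)$ differ by at most $\epsilon h+O(h^2)$, and their $\log a_n$ differ by $O(h^2)$, uniformly in $n$ and $s\le t$. Since $\Phi_h$ preserves the norm, it follows that $\|J(s)\|\le R+\epsilon s\le R+1$. Theorem \ref{T1} now gives
\[
\varrho\bigl(\Phi_{t-s-h}J(s+h),\Phi_{t-s}J(s)\bigr)\le C(2+t)\log^2(2+t)\,\bigl(\epsilon h+O(h^2)\bigr).
\]
Sum over a partition of $[0,t]$ and let its mesh tend to zero.
\end{proof}

So every particle of the perturbed lattice follows the Toda dynamics for times $t=o(\epsilon^{-1/2}/|\log\epsilon|)$, where Gronwall's inequality only gives times of order $|\log\epsilon|$. For comparison, \cite{GMMP} studies the approximate conservation of the Toda integrals in a perturbed chain in thermal equilibrium. Integrability breaking on hydrodynamic scales is a different problem, raised in \cite{AN}, and we do not address it.

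Now let $V$ be any smooth function on an open interval $I$, and consider the chain
\begin{equation}\label{chain}
\dot r_n=v_{n+1}-v_n,\qquad \dot v_n=V'(r_n)-V'(r_{n-1}).
\end{equation}
We call a global solution \textit{bounded} if the $v_n(t)$ stay in a bounded set and the $r_n(t)$ in a compact subset of $I$. The linearization of \eqref{chain} about such a solution has an evolution operator $\mathcal U(t)$ on $\ell^\infty\oplus\ell^\infty$.

\begin{Theorem}\label{T3}
(a) If $V''(r)=ce^{\nu r}$ with $c\ge0$, $\nu\in\R$, then $\|\mathcal U(t)\|=O(t\log^2t)$ as $t\to\infty$ along every bounded solution.

(b) For every other $V$ there is a solution, periodic in both $n$ and $t$, along which $\|\mathcal U(t)\|\ge c'e^{\gamma t}$ for $t\ge0$, with $c',\gamma>0$. If $V''>0$ and $V''V''''\ne (V''')^2$ at a point $r_*$, then there are such solutions arbitrarily close to the equilibrium $r_n=r_*$, $v_n=0$.
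\end{Theorem}

The chains in (a) are linear if $c\nu=0$, and otherwise they are rescaled Toda lattices. There are well known algebraic characterizations of the Toda lattice, by the existence of higher symmetries \cite{Yam}. Theorem \ref{T3} assumes no algebraic structure. The resonance used for (b), and the fact that its strength is proportional to $V''V''''-(V''')^2$, are familiar from the kinetic theory of phonons \cite{Luk}. The main difficulty lies in part (a).

Here is the idea behind Theorem \ref{T1}. As usual for integrable equations (see, for example, \cite{Sachs}), the linearized flow is an integral of squared eigenfunctions. The response at site $n$ to a kick at site $k$ can be written as a contour integral of $\alpha^2$, or of $-\beta^2$, where $\alpha,\beta$ are built from the two Weyl solutions. Either one can be exponentially large. However, $\alpha\beta$ is a product of two Herglotz functions, and $\alpha-\beta$ is entire; it is essentially an entry of the cocycle $T((p,n-k);J)$ of \cite{Rem}. So at each point one of $\alpha,\beta$ is small, and we want to integrate the smaller one. A lemma from function theory shows that the choice can be kept fixed on disks of radius $1/L$, even on the spectrum. Switching between the two choices then costs only a factor $L$.

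\section{The linearized flow}
In this section, $J$ is a finite Jacobi matrix, indexed by $\{1,\ldots,N\}$, with $N\ge2$, $a_k>0$, and $\|J\|\le1$. We put
\[
L=100+\max_{|z|\le5}|p(z)| .
\]
In Sections 3--5, $C,c>0$ are absolute constants unless stated otherwise, and $\delta_k$ are the unit vectors.

Factor $e^{p(J)}=QU$, with $Q$ orthogonal and $U$ upper triangular with positive diagonal. Symes's formula \cite{Symes} says that
\begin{equation}\label{qr}
p\cdot J=Q^TJQ=UJU^{-1}.
\end{equation}
Indeed, differentiating the factorization of $e^{tp(J)}$ gives $Q^T\dot Q+\dot UU^{-1}=p(Q^TJQ)$. Hence $Q^T\dot Q=-p(Q^TJQ)_a$, and \eqref{lax} follows. With $x_n=\log U_{nn}$, we read off from \eqref{qr} that
\begin{equation}\label{loga}
\log a_n(p\cdot J)=\log a_n+x_{n+1}-x_n .
\end{equation}

Fix $n$. The quantity $x_n$ makes sense for every real symmetric matrix. Let $K(\xi)$ be its derivative at $J$ in the direction $\xi\xi^T$. We need this for the vectors
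\[
\Xi=\{\delta_k\}_k\cup\{\sqrt{a_k}\,(\delta_k\pm\delta_{k+1})\}_k .
\]
If $\xi_\pm$ are the two vectors attached to the bond $(k,k+1)$, then $\partial J/\partial\log a_k=\frac12(\xi_+\xi_+^T-\xi_-\xi_-^T)$. So the following statement bounds the gradient of $x_n$ with respect to $(\log a,b)$ in $\ell^1$.

\begin{Proposition}\label{P}
$\sum_{\xi\in\Xi}|K(\xi)|\le CL\log^2L$.
\end{Proposition}

We will prove this in Section 5. To prepare for it, let $u=Q\delta_n$. Differentiating $e^{p(J)}=QU$ in a symmetric direction gives
\[
Q^T(e^{p(J)})'e^{-p(J)}Q=Q^TQ'+U'U^{-1},
\]
and the $(n,n)$ entry of the right-hand side is $x_n'$. In terms of the eigenvalues $\lambda_i$ and real orthonormal eigenvectors $\psi_i$ of $J$, this becomes
\begin{equation}\label{K}
K(\xi)=\sum_{i,j}c_ic_j\frac{e^{p(\lambda_i)-p(\lambda_j)}-1}{\lambda_i-\lambda_j},\qquad c_i=(\psi_i^Tu)(\psi_i^T\xi),
\end{equation}
where the quotient means $p'(\lambda_i)$ if $i=j$. The vectors
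\[
w_+=e^{p(J)}u=U^T\delta_n,\qquad w_-=e^{-p(J)}u=U^{-1}\delta_n
\]
are supported in $[n,N]$ and $[1,n]$, respectively.

Let $f_-$ solve $Jf=zf$ at all sites but the last, with $f_-(1)=1$. Let $f_+$ solve it at all sites but the first, with $f_+(N)=1$. Their Wronskian
\[
W=a_k\bigl(f_-(k)f_+(k+1)-f_-(k+1)f_+(k)\bigr)
\]
is independent of $k$, and $G=(J-z)^{-1}$ has the entries $G(k,l)=f_-(k)f_+(l)/W$ for $k\le l$. We introduce the vectors
\[
\alpha=e^{-p(z)}\frac{f_+^Tw_+}{W}\,f_-,\qquad \beta=e^{p(z)}\frac{f_-^Tw_-}{W}\,f_+,\qquad F=Gu,
\]
and the Herglotz function $g=u^TGu$. We abbreviate $\alpha_\xi=\xi^T\alpha$, and similarly for the other vectors.

\begin{Lemma}\label{L1}
(a) $A=\alpha-F$ and $B=\beta-F$ are entire.

(b) For all $k,l$, we have $\alpha(k)\beta(l)=g\,f_-(k)f_+(l)/W$. In particular,
\begin{equation}\label{prod}
\alpha_\xi\beta_\xi=g\,(\xi^TG\xi+d_\xi),\qquad d_\xi\in\{0,\pm1\}\quad(\xi\in\Xi).
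\end{equation}

(c) With integrals over $|z|=3$,
\[
K(\xi)=\begin{cases}-\frac1{4\pi i}\oint\alpha_\xi^2\,dz&\text{if }\operatorname{supp}\xi\subseteq[1,n],\\[3pt]
\frac1{4\pi i}\oint\beta_\xi^2\,dz&\text{if }\operatorname{supp}\xi\subseteq[n,N].\end{cases}
\]
Every $\xi\in\Xi$ is covered by one of these cases.
\end{Lemma}
\begin{proof}
(a) The difference $f_-(k)f_+(l)/W-G(k,l)$ vanishes for $k\le l$. For $k\ge l$ it solves the difference equation in $k$, with initial values $0,-1/a_l$, so it is a polynomial in $z$. Thus $\alpha$ differs from $e^{-p(z)}Ge^{p(J)}u$ by an entire function, and by the spectral theorem, so does $F$. The argument for $\beta$ is the same.

(b) Use tildes for the objects associated with $p\cdot J=UJU^{-1}=U^{-T}JU^T$. We have $(J-z)f_+=W\delta_1$, and $(J-z)f_-$ is a multiple of $\delta_N$. Since $U$ is upper triangular, this gives
\[
Uf_+=WU_{11}\widetilde G\delta_1=WU_{11}\widetilde f_+/\widetilde W,\qquad U^{-T}f_-=\widetilde f_-/U_{11}.
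\]
Hence
\[
(f_+^Tw_+)(f_-^Tw_-)=(Uf_+)(n)\,(U^{-T}f_-)(n)=W\widetilde G(n,n)=Wg .
\]
This proves the first formula. It implies \eqref{prod}, because $f_-(k+1)f_+(k)/W=G(k+1,k)-1/a_k$.

(c) In the first case, the support of $w_+$ shows that
\[
\alpha_\xi=e^{-p(z)}\xi^TGw_+=\sum_j \frac{c_je^{p(\lambda_j)-p(z)}}{\lambda_j-z},\qquad F_\xi=\sum_j\frac{c_j}{\lambda_j-z}.
\]
So \eqref{K} says that $K(\xi)=\sum c_iA_\xi(\lambda_i)$. Since $\oint F_\xi^2=\oint A_\xi^2=0$, we obtain $\oint\alpha_\xi^2=2\oint F_\xi A_\xi=-4\pi iK(\xi)$. In the second case, $\beta_\xi=e^{p(z)}\xi^TGw_-$, and now $\sum c_iB_\xi(\lambda_i)=-K(\xi)$.
\end{proof}

As functions of the site, $\alpha$ tends to grow to the right and $\beta$ to the left. The smaller of the two, however, behaves like a row of a resolvent. Put
\[
\sigma_\xi=\min\{|\alpha_\xi|,|\beta_\xi|\}+|F_\xi| .
\]

\begin{Lemma}\label{L2}
For non-real $z$ with $|z|\le5$, we have $\sum_{\xi\in\Xi}\sigma_\xi(z)^2\le C|g(z)|/|\im z|$.
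\end{Lemma}
\begin{proof}
By symmetry we may assume that $y=\im z>0$. Put $M=|g|/y$. First, $\sum|F_\xi|^2\le 5\|Gu\|^2=5\im g/y\le5M$.

Next, let $I_k=\sum_{j\le k}|\alpha(j)|^2$ and $I_k'=\sum_{j>k}|\beta(j)|^2$. For $1\le k<N$, Green's identity and Lemma \ref{L1}(b) give
\[
\frac{yI_k}{|\alpha(k)|^2}+\frac{yI'_k}{|\beta(k)|^2}
=\im\left(\frac{a_k\alpha(k+1)}{\alpha(k)}-\frac{a_k\beta(k+1)}{\beta(k)}\right)\le\frac{|g|}{|\alpha(k)\beta(k)|}.
\]
By the inequality of the arithmetic and geometric means, $I_kI_k'\le M^2$. This is trivially true for $k=0,N$ as well.

Let $k_0$ be the largest index with $I_{k_0}\le M$. If $k_0<N$, then $I'_{k_0+1}\le M$. So the $\xi$ supported in $[1,k_0]$ satisfy $\sum|\alpha_\xi|^2\le5M$, and those supported in $[k_0+2,N]$ satisfy $\sum|\beta_\xi|^2\le5M$. At most five vectors remain, and for these we use
\[
\min\{|\alpha_\xi|,|\beta_\xi|\}^2\le|\alpha_\xi\beta_\xi|\le|g|(2/y+1)\le CM. \qedhere
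\]
\end{proof}

\section{Two functions that cannot both be large}
The lemma of this section belongs to the circle of ideas around the Denjoy--Carleman--Ahlfors theorem and the Alt--Caffarelli--Friedman formula \cite{ACF}. Two subharmonic functions with almost disjoint supports have to share the available angle, so they cannot both grow slowly. We write $D_r=\{|\zeta|<r\}$, and $dm$ denotes area measure.

We need two classical results. The first is the Carleman--Tsuji estimate \cite[Theorem III.67]{Tsuji}, combined with the maximum principle. Let $v\ge0$ be continuous and subharmonic on $D_L$, $L\ge100$. Let $\theta(r)$ be the angular measure of $\{v>0\}$ on the circle $|\zeta|=r$, with the convention that $\theta(r)=\infty$ if $v>0$ on the whole circle. Then
\begin{equation}\label{tsuji}
\sup_{D_4}v\le C\,\sup_{D_L}v\cdot\exp\left(-\pi\int_8^{L/2}\frac{dr}{r\theta(r)}\right).
\end{equation}
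The second is a special case of the Levinson--Sj\"oberg theorem \cite{Domar}. If $f$ is holomorphic on $D_2$ and $\log|f(\zeta)|\le C_1\min\{1,\dist(\zeta,\ell)\}^{-q}$ for some straight line $\ell$, then $|f|\le C(C_1,q)$ on $D_1$.

\begin{Lemma}\label{L3}
Let $L\ge100$. Let $\alpha,\beta,F$ be meromorphic on $D_L$, with all poles on a line $\ell$, and such that $A=\alpha-F$ and $B=\beta-F$ are holomorphic. Put $\sigma=\min\{|\alpha|,|\beta|\}+|F|$, and assume that:

(i) $|A|,|B|\le e^{13L}$;

(ii) $\int_{D_L}\sigma^{1/2}(1+|\zeta|)^{-4}\,dm\le1$;

(iii) on each side of $\ell$, $\alpha\beta$ has no zeros and has a continuous argument with values in an interval of length $2\pi$.

Then $\sup_{D_1}|A|\le C$ or $\sup_{D_1}|B|\le C$.
\end{Lemma}
\begin{proof}
Denote the two suprema by $M_1,M_2$. We may assume that both exceed a large absolute constant.

We first show that one of $A,B$ grows only moderately. Define
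\[
v_1=\log^+\frac{|A|}{M_1|\zeta|^4},\qquad v_2=\log^+\frac{|B|}{M_2|\zeta|^4}\qquad(|\zeta|\ge1),
\]
and $v_1=v_2=0$ on $D_1$. These functions are continuous, subharmonic, and at most $13L$. Where both are positive, we have $\sigma\ge\min\{|A|,|B|\}\ge|\zeta|^4$. So if $\omega(r)$ is the angular measure of this overlap on $|\zeta|=r$, then (ii) implies that
\[
\int_1^L\omega(r)\frac{dr}r=\int_{\{v_1>0,\,v_2>0\}}\frac{dm}{|\zeta|^2}\le16 .
\]
The angles $\theta_1,\theta_2$ from \eqref{tsuji} satisfy
\[
\frac1{\theta_1}+\frac1{\theta_2}\ge\frac2\pi-\frac{\omega}{\pi^2}.
\]
If both are finite, this follows from $\theta_1+\theta_2\le2\pi+\omega$. If exactly one is infinite, the other equals $\omega$, and if both are infinite, then $\omega=2\pi$; the inequality holds in these cases too. Multiplying the two estimates \eqref{tsuji}, we obtain
\[
\sup_{D_4}v_1\cdot\sup_{D_4}v_2\le CL^2\exp\bigl(-2\log(L/16)\bigr)\le C .
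\]
By symmetry, we may therefore assume that $|A|\le CM_1$ on $D_4$. We will deduce that $M_2\le C$.

Let $d(\zeta)=\min\{1,\dist(\zeta,\ell)\}$. Since $|F|^{1/2}$ is subharmonic off $\ell$, (ii) gives $|F|\le Cd^{-4}$ on $D_4$. Hence
\begin{equation}\label{upper}
|\alpha|\le CM_1d^{-4}\quad\text{on }D_4\setminus\ell .
\end{equation}
Let $H$ be an open half plane that is bounded by $\ell$ and meets $D_2$. Then $H\cap D_3$ contains a disk of radius $1/4$ on which $d\ge1/2$. The function $A/M_1$ is bounded by $C$ on $D_4$ and has supremum $1$ on $D_1$. By a normal families argument, $|A|\ge cM_1$ on a subset of our small disk of area at least $c$. By (ii), this subset contains a point $\zeta_0$ with $\sigma(\zeta_0)\le C$. As $M_1$ is large, we conclude that
\[
|\alpha(\zeta_0)|\ge cM_1/2>\sigma(\zeta_0),\qquad\text{and thus}\qquad|\beta(\zeta_0)|\le C .
\]

Now let $\zeta\in H\cap D_2$ and $\delta=d(\zeta)$. By (iii) and \eqref{upper}, the function $\log(C'M_1\delta^{-4}/|\alpha|)$ is positive and harmonic on $H\cap D_4\cap\{d>\delta/4\}$, for a suitable absolute constant $C'$. Its value at $\zeta_0$ is $O(\log(2/\delta))$. We apply Harnack's inequality along a chain of $O(\log(2/\delta))$ disks covering the segment from $\zeta_0$ to $\zeta$. This gives
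\[
\log|\alpha(\zeta_0)/\alpha(\zeta)|\le C\delta^{-q},
\]
with an absolute exponent $q\ge1$. Moreover, the bounded argument in (iii) implies that $|\nabla\log|\alpha\beta||\le C/d$ on $H\cap D_4$. So $\log|\alpha\beta|$ changes by at most $C\log(2/\delta)$ between $\zeta_0$ and $\zeta$. Altogether, $\log|\beta(\zeta)|\le C\delta^{-q}$.

This applies to each side of $\ell$ that meets $D_2$. Therefore $\log|B|\le Cd^{-q}$ on $D_2$, and the Levinson--Sj\"oberg theorem shows that $M_2\le C$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2}}
\begin{proof}[Proof of Proposition \ref{P}]
We first discard the vectors that are far from $n$. Let $3\le|z|\le5$. We have
\[
f_-(k)/f_-(k+1)=-a_km,\qquad f_+(k+1)/f_+(k)=-a_km',
\]
where $m,m'$ are the corner entries of the resolvents of the two blocks obtained by cutting the bond $(k,k+1)$. These have absolute value at most $1/2$, and then the usual recursion $1/m=b-z-a^2m_{\rm next}$ shows that they have absolute value at least $1/7$. Also, $\alpha(n)=e^{-p(z)}(Gw_+)(n)$ and $\beta(n)=e^{p(z)}(Gw_-)(n)$ are bounded by $e^{2L}$.

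For $\xi\in\Xi$, let $k$ be the site of its support closest to $n$, and put
\[
s(\xi)=\log\frac1{|\xi(k)|}+\sum\log\frac2{a_j}\ \ge\ |n-k|\log2 ,
\]
where the sum is over the bonds between $k$ and $n$. If $\operatorname{supp}\xi\subseteq[1,n]$, then the preceding remarks give
\begin{equation}\label{growth}
|\alpha_\xi|\le2e^{2L-s(\xi)},\qquad|\beta_\xi|\le8e^{2L+3s(\xi)}\qquad(3\le|z|\le5).
\end{equation}
If $\operatorname{supp}\xi\subseteq[n,N]$, the same estimates hold with $\alpha,\beta$ interchanged. When $s(\xi)\ge3L$, Lemma \ref{L1}(c) thus gives $|K(\xi)|\le Ce^{-2s(\xi)/3}$, and the sum of these terms is at most $C$.

Let $\Xi_0$ be the set of the remaining vectors. It has at most $CL$ elements. By \eqref{growth} and the maximum principle,
\begin{equation}\label{AB}
|A_\xi|,|B_\xi|\le e^{12L}\qquad(|z|\le5,\ \xi\in\Xi_0).
\end{equation}

Next, we decide locally between $\alpha$ and $\beta$. Put $h=1/L$, let $z_j$ run through the points of $h(\Z+i\Z)$ with $|z_j|\le4$, and let $\Delta_j=\{|z-z_j|<h\}$. For $\xi\in\Xi_0$, define
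\[
N_{\xi j}=e^{-L}+\left(\int_{D_L}\sigma_\xi(z_j+h\zeta)^{1/2}\frac{dm(\zeta)}{(1+|\zeta|)^4}\right)^2 .
\]
We apply Lemma \ref{L3} to $\alpha_\xi,\beta_\xi,F_\xi$, divided by $N_{\xi j}$ and viewed as functions of $\zeta=(z-z_j)/h$. Here (i) follows from \eqref{AB}, (ii) holds by construction, and (iii) holds because \eqref{prod} is a product of two Herglotz functions. So for each $\xi$ and $j$,
\begin{equation}\label{choice}
\sup_{\Delta_j}|A_\xi|\le CN_{\xi j}\qquad\text{or}\qquad\sup_{\Delta_j}|B_\xi|\le CN_{\xi j}.
\end{equation}

Choose smooth functions $\varphi_j\ge0$ supported in $\Delta_j$, with $|\nabla\varphi_j|\le CL$ and $\sum\varphi_j=1$ on $|z|\le7/2$. Fix $\xi\in\Xi_0$, and let $\chi$ be the sum of those $\varphi_j$ for which the first alternative of \eqref{choice} holds. The function $E=\alpha_\xi-\beta_\xi=A_\xi-B_\xi$ is entire, and
\begin{equation}\label{split}
\alpha_\xi^2=\left[\chi\alpha_\xi^2+(1-\chi)(2\alpha_\xi\beta_\xi-\beta_\xi^2)\right]+(1-\chi)E^2 .
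\end{equation}
On $|z|\ge3/2$, both $\alpha_\xi\beta_\xi$ and $F_\xi$ are bounded by $C$, hence so is $\sigma_\xi$. It follows that $N_{\xi j}\le C$ whenever $\Delta_j$ meets the circle $|z|=3$. By \eqref{choice}, the bracket in \eqref{split} is bounded by $C$ on this circle.

To the last term of \eqref{split}, we apply Stokes's theorem. A point with $|z|\le3$ and $\nabla\chi\ne0$ lies in a disk of each of the two types, so there \eqref{choice} controls both $A_\xi$ and $B_\xi$. Since the disks have bounded overlap,
\[
\left|\oint(1-\chi)E^2\,dz\right|\le C\int_{|z|\le3}|\nabla\chi|\,|E|^2\,dm\le CLh^2\sum_jN_{\xi j}^2 .
\]
Also, $\oint(\alpha_\xi^2+\beta_\xi^2)\,dz=2\oint\alpha_\xi\beta_\xi\,dz=O(1)$. So in both cases of Lemma \ref{L1}(c), we obtain
\begin{equation}\label{Kbound}
|K(\xi)|\le C+CLh^2\sum_jN_{\xi j}^2 .
\end{equation}

It remains to sum over $\xi$. Put $y_j^*=|\im z_j|+h$ and $z_j^*=\operatorname{Re}z_j+iy_j^*$. For a Herglotz function, the Schwarz--Pick lemma gives
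\[
|g(z)|\le|g(z^*)|\,\frac{|z-\overline{z^*}|^2}{\im z\,\im z^*}\qquad(z,z^*\in\C^+),
\]
and we also have $|g(\bar z)|=|g(z)|$. Let $z=z_j+h\zeta$ and $y=|\im z|$. Then $y_j^*\le y+h(1+|\zeta|)$, and so
\[
\frac{|g(z)|}{y}\le C\frac{|g(z_j^*)|}{y_j^*}(1+|\zeta|)^2\left(\frac{y_j^*}y\right)^2
\le C\frac{|g(z_j^*)|}{y_j^*}(1+|\zeta|)^4\left(1+\frac hy\right)^2 .
\]
The function $(1+|\zeta|)^{-3}(1+|\im\zeta+\tau|^{-1/2})$ is integrable over the plane, uniformly in $\tau\in\R$. Minkowski's inequality in $\ell^4(\Xi_0)$ and Lemma \ref{L2} therefore show that
\begin{align*}
\sum_{\xi\in\Xi_0}N_{\xi j}^2&\le C+C\left(\int_{D_L}\Bigl(\sum_\xi\sigma_\xi(z_j+h\zeta)^2\Bigr)^{1/4}\frac{dm(\zeta)}{(1+|\zeta|)^4}\right)^4\\
&\le C+C\,\frac{|g(z_j^*)|}{y_j^*}.
\end{align*}
Finally, $g$ is the Cauchy transform of a probability measure on $[-1,1]$. Hence the sum of $h|g(z_j^*)|$ over one horizontal row of the grid is at most $C\log L$. The sum of $h/y_j^*$ over the rows is also at most $C\log L$. Now \eqref{Kbound} gives $\sum_{\Xi_0}|K(\xi)|\le CL\log^2L$.
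\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We continue with a finite matrix, $\|J\|\le1$. Let a prime denote the derivative along a tangent vector with $|(\log a_k)'|,|b_k'|\le1$ for all $k$. For $0\le s\le1$, write $x_n(s),a_n(s),b_n(s)$ for the quantities obtained from the polynomial $p(x)+sx$. Proposition \ref{P} and \eqref{loga} give
\[
|x_n'(s)|+|(\log a_n(s))'|\le CL\log^2L .
\]
Since $e^{sJ}e^{p(J)}=Qe^{s(p\cdot J)}U$, the coefficients $a_n(s),b_n(s)$ solve \eqref{toda} as functions of $s$, and $dx_n/ds=b_n(s)$. Thus
\[
\frac{d^2x_n'}{ds^2}=4a_n^2(\log a_n)'-4a_{n-1}^2(\log a_{n-1})'=O(L\log^2L),
\]
where the terms belonging to missing bonds are omitted. By Taylor's formula on $[0,1]$, the first derivative $b_n'(0)=(dx_n'/ds)(0)$ is $O(L\log^2L)$ as well. This bounds the derivative of $J\mapsto p\cdot J$ in the coordinates $(\log a,b)$, independently of $N$.

If $J,J'$ are finite matrices of norm at most $R$, then the segment joining them in these coordinates consists of matrices of norm at most $3R$. Replacing $J$ by $J/(3R)$ and $p(x)$ by $p(3Rx)$, and integrating along the segment, we obtain the asserted estimate for finite matrices. For $J,J'\in\mathcal J_R$, apply it to their restrictions to $[-N,N]$. Then let $N\to\infty$, using the coefficientwise continuity recalled in Section 2.
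\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound follows from Theorem \ref{T1}. For the lower bound, pick $s_1,s_2\in(-R,R)$ with $p(s_1)<p(s_2)$ and $p'(s_1)\ne0$. For $\tau=0,1$, consider
\[
J_\tau=\begin{pmatrix}s_1+\tau/t&a\\a&s_2\end{pmatrix},\qquad a=|s_1-s_2|\,e^{-t(p(s_2)-p(s_1))}.
\]
As $t\to\infty$, the eigenvalues are $\lambda_1=s_1+\tau/t+O(a^2)$ and $\lambda_2=s_2+O(a^2)$. The spectral weights $\rho_1,\rho_2$ of $\delta_1$ satisfy $\rho_2/\rho_1\sim a^2/(s_1-s_2)^2$. So by \eqref{qr},
\[
b_1(tp\cdot J_\tau)=\frac{\sum\lambda_j\rho_je^{2tp(\lambda_j)}}{\sum\rho_je^{2tp(\lambda_j)}}\longrightarrow\frac{s_1+s_2e^{-2\tau p'(s_1)}}{1+e^{-2\tau p'(s_1)}}.
\]
The two limits are different, while $\varrho(J_0,J_1)=1/t$. To obtain elements of $\mathcal J_R$, extend both matrices by $b_n=0$, $a_n=\epsilon$, and let $\epsilon\to0$ at fixed $t$.
\end{proof}

\section{Proof of Theorem \ref{T3}}
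\begin{proof}[Proof of part (a)]
If $c\nu\ne0$, the substitution $4a_n^2=ce^{\nu r_n}$, $2b_n=\nu v_n$ turns \eqref{chain} into \eqref{toda}. The flow is smooth on $\ell^\infty\oplus\ell^\infty$, so Theorem \ref{T1} bounds its derivative $\mathcal U(t)$. The case $c=0$ is immediate. If $c>0$ and $\nu=0$, then $\mathcal U(t)$ is a Fourier multiplier. Its symbol is bounded, by conservation of energy, and the derivative of the symbol is $O(t)$, by Duhamel's formula. So its Fourier coefficients have $\ell^1$ norm $O(1+t)$.
\end{proof}

For part (b), we produce a collision of two Floquet exponents of opposite signature, a mechanism known from the theory of water waves \cite{MS}. The small traveling waves we perturb are standard; see \cite{Iooss}.

\begin{proof}[Proof of part (b)]
If $y_n(t)$ solves
\begin{equation}\label{lin}
\ddot y_n=V''(r_n)(y_{n+1}-y_n)-V''(r_{n-1})(y_n-y_{n-1}),
\end{equation}
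then $(y_{n+1}-y_n,\dot y_n)$ solves the linearization of \eqref{chain}. If $V''(r_*)<0$ at some point, we can take $r_n=r_*$ and $y_n=(-1)^n\exp(2|V''(r_*)|^{1/2}t)$. So let $V''\ge0$.

Suppose that $V''V''''=(V''')^2$ wherever $V''>0$. Then $\log V''$ is affine on each component of $\{V''>0\}$. Such a component cannot have an endpoint in $I$, so $V$ is as in (a). We may thus assume that the identity fails at a point $r_*$ with $V''(r_*)>0$. After a translation and a rescaling of time,
\[
r_*=0,\quad V''(0)=1,\quad V'''(0)=V_3,\quad V''''(0)=V_4\ne V_3^2 .
\]

\textit{The waves.} Let $k=\pi/3$. We look for $r_n(t)=\rho(kn-\Omega t)$, with $\rho(\phi)$ even, $2\pi$-periodic, and of mean zero. The equation $\ddot r_n=V'(r_{n+1})-2V'(r_n)+V'(r_{n-1})$ becomes
\[
\Omega^2\rho=\mathcal KV'(\rho),
\]
where $\mathcal K$ annihilates constants and multiplies $\cos m\phi$ by $4\sin^2(mk/2)/m^2$. This factor equals $1$ for $m=1$ and $3/4$ for $m=2$, and it is at most $4/9$ for $m\ge3$. So $1$ is a simple isolated eigenvalue of $\mathcal K$ on the even mean zero functions in $H^2(\R/2\pi\Z)$. Bifurcation from a simple eigenvalue \cite{CR} gives a smooth branch of solutions, parametrized by the coefficient $\epsilon$ of $\cos\phi$. Comparing coefficients, we find that
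\[
\Omega=1+O(\epsilon^2),\qquad\rho=\epsilon\cos\phi+\tfrac34V_3\epsilon^2\cos2\phi+O(\epsilon^3).
\]
Put $v_n=P(kn-\Omega t)$, where $P$ has mean zero and $-\Omega P'=V'(\rho)-V'(\rho(\cdot-k))$. This yields a solution of \eqref{chain} that is periodic in $t$ and has period $6$ in $n$. We also record that $V''(\rho)=\sum c_me^{im\phi}$, with real coefficients $c_m=c_{-m}$, and, up to an error $O(\epsilon^3)$ in $H^2$, the only non-zero coefficients are
\[
c_0=1+\tfrac14V_4\epsilon^2,\qquad c_{\pm1}=\tfrac12V_3\epsilon,\qquad c_{\pm2}=\tfrac18(3V_3^2+V_4)\epsilon^2 .
\]

\textit{The Floquet problem.} For $\kappa\in\R$ and $\mu\in\C$, substitute
\[
y_n(t)=e^{i(\kappa n-\mu t)}\sum_mY_me^{-imk/2}e^{im(kn-\Omega t)}
\]
into \eqref{lin}. With $s_m=2\sin((\kappa+mk)/2)$, the equation becomes
\begin{equation}\label{floq}
(\mu+m\Omega)^2Y_m-s_m\sum_lc_{m-l}s_lY_l=0\qquad(m\in\Z).
\end{equation}
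The left-hand side defines a bounded operator from $\{Y:(m^2Y_m)\in\ell^2\}$ to $\ell^2$. It is holomorphic in $\mu$ and smooth in $(\kappa,\epsilon)$, and its matrix is symmetric, and real for real $\mu$.

We work near
\[
\kappa_0=\frac\pi3+2\arcsin\frac1{\sqrt3},\qquad\mu_0=1+\sqrt{2/3},\qquad\epsilon=0 .
\]
At this point the operator is diagonal, and
\[
s_0=\mu_0,\quad s_{-1}=2/\sqrt3,\quad s_{-2}=2-\mu_0,\quad s_{-3}=1/\sqrt3-\sqrt2,\quad s_0s_{-2}=\tfrac13 .
\]
Since $|s_m|\le2$, a diagonal entry $(\mu_0+m)^2-s_m^2$ can only vanish for $-3\le m\le0$. By the values just listed, it vanishes exactly for $m=0,-2$.

Nearby, we can therefore eliminate all other components of $Y$. This reduces \eqref{floq} to a symmetric $2\times2$ matrix $M(\mu,\kappa,\epsilon)$, the Schur complement, with the same smoothness and reality properties. For $\epsilon=0$, its diagonal entries are $M_{11}=\mu^2-s_0^2$ and $M_{22}=(\mu-2)^2-s_{-2}^2$. To order $\epsilon^2$, the modes $0$ and $-2$ are coupled only directly and through the mode $-1$, so
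\[
M_{12}=-s_0s_{-2}\,\epsilon^2\left(\frac{3V_3^2+V_4}8+\frac{V_3^2}4\,\frac{s_{-1}^2}{(\mu-1)^2-s_{-1}^2}\right)+O(\epsilon^3).
\]
At $(\mu_0,\kappa_0)$, the last quotient equals $-2$. Thus, as $(\mu,\kappa,\epsilon)\to(\mu_0,\kappa_0,0)$,
\[
M_{12}=-\epsilon^2(\Gamma+o(1)),\qquad\Gamma=\frac{V_4-V_3^2}{24}\ne0 .
\]

\textit{The instability.} At the base point, the Jacobian of $(M_{11},M_{22})$ with respect to $(\mu,\kappa)$ equals $-4s_0s_{-2}(\partial_\kappa s_0+\partial_\kappa s_{-2})$. This is not zero, because both derivatives are positive. By the implicit function theorem, there are real $(\mu_\epsilon,\kappa_\epsilon)\to(\mu_0,\kappa_0)$ at which $M_{11}=M_{22}=0$. Then
\[
\epsilon^{-4}\det M(\mu_\epsilon+\epsilon^2\zeta,\kappa_\epsilon,\epsilon)\longrightarrow(2s_0\zeta)(-2s_{-2}\zeta)-\Gamma^2=-\tfrac43\zeta^2-\Gamma^2 ,
\]
locally uniformly in $\zeta\in\C$. By Hurwitz's theorem, for all small $\epsilon\ne0$, equation \eqref{floq} has a non-trivial solution with $\kappa=\kappa_\epsilon$ and
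\[
\im\mu=\left(\tfrac{\sqrt3}2|\Gamma|+o(1)\right)\epsilon^2>0 .
\]
The corresponding $y$ is a non-zero solution of \eqref{lin}. It is bounded in $n$ and satisfies $y(t+2\pi/\Omega)=e^{-2\pi i\mu/\Omega}y(t)$. So $(y_{n+1}-y_n,\dot y_n)$ is a non-zero solution of the linearized chain whose supremum norm is multiplied by $e^{2\pi\im\mu/\Omega}$ in each period. Taking real and imaginary parts, we conclude that $\|\mathcal U(t)\|\ge c'e^{t\im\mu}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agg} A.~Aggarwal, Asymptotic scattering relation for the Toda lattice, arXiv:2503.08018.
\bibitem{AN} A.~Aggarwal and M.~Nicoletti, Hydrodynamic limit of the Toda lattice, arXiv:2611.23805.
\bibitem{ACF} H.~Alt, L.~Caffarelli, and A.~Friedman, Variational problems with two phases and their free boundaries, \textit{Trans. Amer. Math. Soc.} \textbf{282} (1984), 431--461.
\bibitem{BM} D.~Bambusi and A.~Maspero, Birkhoff coordinates for the Toda lattice in the limit of infinitely many particles with an application to FPU, \textit{J. Funct. Anal.} \textbf{270} (2016), 1818--1887.
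\bibitem{BDLV} I.~Binder, D.~Damanik, M.~Luki\'c, and T.~VandenBoom, Almost periodicity in time of solutions of the Toda lattice, arXiv:1603.04905.
\bibitem{CR} M.~Crandall and P.~Rabinowitz, Bifurcation from simple eigenvalues, \textit{J. Funct. Anal.} \textbf{8} (1971), 321--340.
\bibitem{Domar} Y.~Domar, On the existence of a largest subharmonic minorant of a given function, \textit{Ark. Mat.} \textbf{3} (1957), 429--440.
\bibitem{GMMP} T.~Grava, A.~Maspero, G.~Mazzuca, and A.~Ponno, Adiabatic invariants for the FPUT and Toda chain in the thermodynamic limit, \textit{Comm. Math. Phys.} \textbf{380} (2020), 811--851.
\bibitem{Iooss} G.~Iooss, Travelling waves in the Fermi--Pasta--Ulam lattice, \textit{Nonlinearity} \textbf{13} (2000), 849--866.
\bibitem{IST} U.~Islambekov, R.~Sims, and G.~Teschl, Lieb--Robinson bounds for the Toda lattice, \textit{J. Stat. Phys.} \textbf{148} (2012), 440--479.
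\bibitem{Luk} J.~Lukkarinen, Kinetic theory of phonons in weakly anharmonic particle chains, in \textit{Thermal Transport in Low Dimensions}, Lecture Notes in Physics 921, Springer, 2016.
\bibitem{MS} R.~MacKay and P.~Saffman, Stability of water waves, \textit{Proc. Roy. Soc. London A} \textbf{406} (1986), 115--125.
\bibitem{MP} T.~Mizumachi and R.~Pego, Asymptotic stability of Toda lattice solitons, \textit{Nonlinearity} \textbf{21} (2008), 2099--2111.
\bibitem{Rem} C.~Remling, Toda maps, cocycles, and canonical systems, arXiv:1712.00503.
\bibitem{Sachs} R.~Sachs, Completeness of derivatives of squared Schr\"odinger eigenfunctions and explicit solutions of the linearized KdV equation, \textit{SIAM J. Math. Anal.} \textbf{14} (1983), 674--683.
\bibitem{Symes} W.~Symes, The QR algorithm and scattering for the finite nonperiodic Toda lattice, \textit{Physica D} \textbf{4} (1982), 275--280.
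\bibitem{Teschl} G.~Teschl, \textit{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Mathematical Surveys and Monographs 72, American Mathematical Society, 2000.
\bibitem{Tsuji} M.~Tsuji, \textit{Potential Theory in Modern Function Theory}, Maruzen, Tokyo, 1959.
\bibitem{Yam} R.~Yamilov, Symmetries as integrability criteria for differential difference equations, \textit{J. Phys. A} \textbf{39} (2006), R541--R623.
\end{thebibliography}

\end{document}
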